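# Dominance of Hydrodynamics and Convergence of Green–Kubo Formulas for Granular Fluids in High Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Helfand and Green–Kubo formulas for a granular fluid assume that the hydrodynamic excitations outlive all others. For hard spheres, published proofs of this property require nearly elastic collisions. It is proved here for the Boltzmann and Enskog equations, for every coefficient of restitution $0<\alpha<1$ and every density, in all dimensions $d$ above a threshold independent of both. The kinetic spectrum is determined explicitly as $d\to\infty$. At small wavevector, the transport matrix defined from the response functions converges exponentially to an analytic limit. Hence the transport coefficients exist to all orders and the linear gradient expansion converges. At low density, the first Sonine approximations to the viscosity and the heat flux coefficients are proved to be asymptotically exact. The threshold dimension is not computed, and the cases $d=2,3$ are not settled.

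## I. Introduction

Linear response theory expresses transport coefficients as long time limits of correlation functions. Dufty, Baskaran, and Brey [1] extended it to granular fluids, taking the homogeneous cooling state (HCS) as reference. From the matrix $\widetilde C$ of response functions they defined a transport matrix, which in scaled variables is

$$
\mathcal K(\mathbf k,s)=-[\partial_s\widetilde C(\mathbf k,s)]\,\widetilde C^{-1}(\mathbf k,s).\tag{1}
$$

Its expansion to order $k^2$, followed by $s\to\infty$, gives seven transport coefficients. The corresponding kinetic theory expressions are in Refs. [2,3]. As stressed in Ref. [1], the existence of the limit and the dominance of hydrodynamics are assumptions.

For an elastic dilute gas they follow from the spectral gap of a self-adjoint operator [4]. The granular problem is harder because the HCS is not known explicitly and the operator is not self-adjoint. Moreover, stability is not sufficient. One hydrodynamic mode decays at half the cooling rate even at $k=0$ [5], and every kinetic mode must decay faster than that.

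Dominance has been established for relaxation time models [5]. It fails for the inelastic Maxwell model when $\alpha<(4-d)/3d$, and the thermal conductivity integral then diverges [6]. For hard spheres, Mischler and Mouhot constructed the HCS [7] and analyzed its spectrum for $\alpha$ near one [8]. Alonso, Lods, and Tristani derived hydrodynamics when $1-\alpha$ vanishes with the Knudsen number [9], and Rey treated a weakly inelastic heated gas [10]. These spectral results are all perturbations of the elastic gas.

The objective here is to remove the restriction on $\alpha$, using $1/d$ as the small parameter. This limit has a precedent in the argument of Elskens and Frisch that the Enskog equation for elastic spheres becomes exact as $d\to\infty$ [11]. In this work the kinetic equation is the starting point, and no claim is made about the Liouville dynamics.

There are three results. First, in the units of Sec. II, the kinetic eigenvalues approach

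$$
\omega_{jl}=-\tfrac18(1+\alpha)\,[\,j(3+\alpha)+2l(1+\alpha)\,],\qquad j,l\in\{0,1,\dots\},\quad j+l\ge2.\tag{2}
$$

The slowest kinetic rate is $(1+\alpha)^2/2$, whereas the fastest hydrodynamic decay rate tends to $(1-\alpha^2)/4$. Their ratio exceeds two at every inelasticity.

Second, for each sufficiently large *finite* $d$, every $\alpha$, and every density,

$$
\mathcal K(\mathbf k,s)=\mathcal K^{hyd}(\mathbf k)+O(|\mathbf k|e^{-s/8})\tag{3}
$$

near $\mathbf k=0$, with $\mathcal K^{hyd}$ analytic.

Third, the low density Green–Kubo integrals for the momentum and heat fluxes are evaluated exactly as $d\to\infty$. The estimates behind these results are proved in the appendices.

## II. Kinetic Description

### A. Homogeneous reference state

Velocities are scaled by the root mean square speed of the cooling gas. Put $\beta=(1+\alpha)/2$, $\mathbf g=\mathbf v-\mathbf w$, and $u=\mathbf g\cdot\hat{\boldsymbol\sigma}$. A collision produces

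$$
\mathbf v'=\mathbf v-\beta u\hat{\boldsymbol\sigma},\qquad \mathbf w'=\mathbf w+\beta u\hat{\boldsymbol\sigma}.
$$

With $(\phi,h)=\int\phi h\,d\mathbf v$, the collision operator is defined by

$$
(\phi,Q(h_1,h_2))=\Gamma\iint h_1(\mathbf v)h_2(\mathbf w)\,g\,\langle\phi(\mathbf v')-\phi(\mathbf v)\rangle_\sigma\,d\mathbf v\,d\mathbf w .
$$

The average is over unit vectors $\hat{\boldsymbol\sigma}$ with probability density proportional to $\max(u,0)$. The choice $\Gamma=(d+1)/(2\sqrt2)$ fixes the unit of the scaled time $s$.

An HCS is an isotropic probability density $F$ whose moments $m_p=(v^p,F)$ are finite for all $p>0$, with $m_2=1$ and

$$
\tfrac{\zeta}{2}\nabla\cdot(\mathbf vF)=Q(F,F)\tag{4}
$$

in the weak sense. Here $\zeta>0$ is the cooling rate. Uniqueness is not needed. All limits $d\to\infty$, and all thresholds implied by "large $d$", are uniform in $\alpha\in(0,1)$ and in the choice of $F$. Constants $C$ are independent of $d,\alpha,F$, while $C_d$ may depend on them.

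**Lemma 1** (Appendix A). *An HCS exists for large $d$. As $d\to\infty$, $m_p\to1$ for every real $p$, and $\zeta=2\beta(1-\beta)+o(1)$.*

### B. Homogeneous perturbations

Small homogeneous perturbations of the Boltzmann gas evolve with

$$
Lh=Q(h,F)+Q(F,h)-\tfrac\zeta2\nabla\cdot(\mathbf vh).
$$

The perturbations of density, temperature, and flow velocity are

$$
\Psi=(\Psi_n,\Psi_T,\Psi_{\mathbf U})=\big(F,\,-\tfrac12\nabla\cdot(\mathbf vF),\,-\nabla F\big).
$$

They are biorthogonal to $a=(1,v^2-1,\mathbf v)$. Differentiating Eq. (4) along changes of amplitude, dilations, and translations gives the known relations [5]

$$
L(\Psi_n-2\Psi_T)=0,\qquad L\Psi_T=-\tfrac\zeta2\Psi_T,\qquad L\Psi_{\mathbf U}=\tfrac\zeta2\Psi_{\mathbf U}.\tag{5}
$$

Let $\mathcal H$ be the span of these $d+2$ functions. The operator $L$ is considered on

$$
\mathcal X=L^1(W\,d\mathbf v),\qquad W=v^{2N}+v^{-2N},
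$$

with $N$ independent of $d$. Since $\Psi_T=-Q(F,F)/\zeta$ and $v|\nabla F|\le dF+2|\Psi_T|$, Lemma 1 and Eq. (B1) give $(1+v)\Psi\in\mathcal X$ for large $d$. The *kinetic spectrum* is the spectrum of $L$ on $\mathcal X/\mathcal H$.

## III. Kinetic Spectrum

Let $\kappa=\beta(1+\beta)/2$. Equation (2) then reads $\omega_{jl}=-j\kappa-l\beta^2$. Denote the set of these numbers, with $j+l\ge2$, by $\Sigma$.

**Theorem 1.** *Given $M\ge3$, there is $N$ such that the following holds for every $\varepsilon>0$ and all $d\ge d_0(M,\varepsilon)$. The kinetic spectrum in $\operatorname{Re}\omega>-M$ consists of isolated eigenvalues of finite multiplicity, each within $\varepsilon$ of $\Sigma$. Conversely, every point of $\Sigma$ greater than $-M+\varepsilon$ is within $\varepsilon$ of a kinetic eigenvalue.*

### A. Angular decomposition

Put $z=\ln v^2$ and $z'=\ln v'^2$, and let $\theta$ be the angle between $\mathbf v$ and $\mathbf v'$. Brackets $\langle\cdot\rangle$ denote the average over $\hat{\boldsymbol\sigma}$ and over $\mathbf w$ with law $F$.

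Let $Y$ be a spherical harmonic of degree $l$, and $P_l$ the associated Gegenbauer polynomial with $P_l(1)=1$. By rotational invariance, the adjoint of $L$ maps $f(z)Y(\hat{\mathbf v})$ to $(\mathcal L_lf)Y$, where

$$
\begin{aligned}
\mathcal L_l&=\zeta\partial_z+\mathcal T_l+\mathcal P_l,\\
\mathcal T_lf&=\Gamma\langle g\,[P_l(\cos\theta)f(z')-f(z)]\rangle,\\
\mathcal P_lf&=\Gamma\langle g\,[P_l(\hat{\mathbf v}\cdot\hat{\mathbf w}')f(\ln w'^2)-P_l(\hat{\mathbf v}\cdot\hat{\mathbf w})f(\ln w^2)]\rangle .
\end{aligned}
$$

The term $\mathcal T_l$ follows a tagged particle, and $\mathcal P_l$ its collision partner. The equation to be studied is

$$
(\omega-\mathcal L_l)f=\varphi,\qquad\operatorname{Re}\omega\ge-M.\tag{6}
$$

Let $\mathcal C_r$ be the space of $C^r$ functions with finite norm $\|f\|_r=\max_{i\le r}\sup_z|f^{(i)}|/W$.

Call $f$ *admissible* if $fY$ annihilates $\mathcal H$. For $l=0$ this means $(f,F)=(f',F)=0$. For $l=1$ it means $(2f'+(d-1)f,F/v)=0$. There is no condition for $l\ge2$. By Lemma 1, admissible functions with $\|f\|_2\le1$ satisfy

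$$
f^{(i)}(0)=o(1)\qquad\text{for } i+l<2.\tag{7}
$$

In high dimension, a particle undergoes many collisions that each change $z$ only slightly. Their net effect is described by

$$
\begin{aligned}
\bar g(z)&=\sqrt{(1+e^z)/2},\qquad q(z)=\tfrac12\beta^2\bar g\,(1+e^{-z}),\\
b(z)&=\bar g\,\big[\beta^2(e^{-z}-1)+2\beta(1-\beta)(\bar g^{-1}-1)\big].
\end{aligned}\tag{8}
$$

The drift $b$ has the sign of $-z$. Also $b'(0)=-\kappa$ and $q(0)=\beta^2$.

**Lemma 2** (Appendix B). *Given $M$, there are integers $K\ge30(M+2)$, $N\ge2$, $l_0\ge2$, and a compact interval $I$, with these properties for large $d$.*

*(a) For $l\ge l_0$, solutions of Eq. (6) with $f,\varphi\in\mathcal C_0$ obey $\|f\|_0\le C\|\varphi\|_0$.*

*(b) For $l<l_0$, solutions with $f,\varphi\in\mathcal C_K$ obey*

$$
\|f\|_K\le C\Big(\|\varphi\|_K+\sup_I|f|+\|\mathcal P_lf/(1+v)\|_0\Big).
$$

*(c) For $l<l_0$ and $\|f\|_2\le1$, one has $\zeta f'+\mathcal T_lf=bf'-lqf+o(1)$, locally uniformly in $z$.*

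*(d) If, in addition, $f$ is admissible, then $\|\mathcal P_lf/(1+v)\|_0=o(1)$.*

**Lemma 3** (Appendix C). *For large $d$, $L$ generates a semigroup on $\mathcal X$ with essential growth bound at most $-M$, and*

$$
\int_0^1\|(1+v)e^{sL}h\|_{\mathcal X}\,ds\le C_d\|h\|_{\mathcal X}.\tag{9}
$$

*For large real $\omega$, Eq. (6) is uniquely solvable in $\mathcal C_K$ if $l<l_0$, and in $\mathcal C_0$ otherwise. For any $\omega$, solutions in these spaces satisfy*

$$
(\varphi Y,h)=(fY,(\omega-L)h),\qquad h\in D(L).\tag{10}
$$

### B. Resolvent

Let $\Omega$ be the half plane $\operatorname{Re}\omega\ge-M$ with the open $\varepsilon$-discs around $\Sigma$ removed. This set is connected. The main step is to prove, for large $d$,

$$
\|f\|_K\le C\|\varphi\|_K\qquad(\omega\in\Omega,\ l<l_0,\ f\text{ admissible}).\tag{11}
$$

Suppose this fails. There is then a sequence $d\to\infty$ with $\|f_d\|_K=1$ and $\|\varphi_d\|_K\to0$. Along a subsequence, $l$ is fixed, $\beta$ converges in $[1/2,1]$, and $f_d\to f$ locally in $C^{K-1}$. By Lemma 2(c,d), $\mathcal L_lf_d$ is locally bounded. Hence $f=0$ if $|\omega_d|\to\infty$.

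Otherwise one may assume that $\omega_d$ tends to a point $\omega$ outside the limiting set $\Sigma$. Then

$$
(\omega+lq-b\,\partial_z)f=0.\tag{12}
$$

Suppose $f^{(i)}(0)$ is the first nonzero derivative at the origin, with $i\le K-1$. Taylor expansion of Eq. (12) gives $\omega+l\beta^2+i\kappa=0$, while Eq. (7) gives $i+l\ge2$. This would put $\omega$ in $\Sigma$. Therefore $f=o(|z|^{K-1})$.

Every solution of $\dot z=b(z)$ is $O(e^{-\kappa s})$. Integrating Eq. (12) along it, and using $q\ge0$, gives

$$
|f(z(0))|\le e^{Ms}|f(z(s))|\longrightarrow0,
$$

because $(K-1)\kappa>M$. Thus $f=0$ in both cases. Lemma 2(b,d) now gives $\|f_d\|_K\to0$, a contradiction. This proves Eq. (11).

For large real $\omega$, the resolvent preserves admissibility, by Eqs. (5) and (10). The bound (11) allows it to be continued by Neumann series, in steps of fixed length, throughout $\Omega$. Lemma 2(a) does the same for $l\ge l_0$. Hence Eq. (6) has an admissible solution for every admissible $\varphi\in\mathcal C_K$ and $\omega\in\Omega$.

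The same argument evaluates the solution when $l<l_0$. Suppose admissible sources converge in $\mathcal C_K$ to a function $\varphi=O(z^j)$ near zero, with $j+l\ge2$ and $j<K$. Every limit of the solutions obeys Eq. (12) with right side $\varphi$. Taylor expansion gives

$$
f^{(i)}(0)=o(1)\quad(i<j),\qquad f^{(j)}(0)=\frac{\varphi^{(j)}(0)}{\omega-\omega_{jl}}+o(1).\tag{13}
$$

### C. Eigenvalues

By Lemma 3, the kinetic spectrum in $\operatorname{Re}\omega>-M$ consists of isolated eigenvalues of finite multiplicity.

Suppose $\omega\in\Omega$ and $(\omega-L)h\in\mathcal H$. By Eq. (10), $h$ is annihilated by every admissible $\varphi Y$. Any $\varphi Y$ with $\varphi\in C_c^\infty$ becomes admissible after subtraction of $\sum_i a_i(\varphi Y,\Psi_i)$. It follows that $h=\sum_i\Psi_i(a_i,h)\in\mathcal H$. Thus $\Omega$ contains no kinetic eigenvalue.

For the converse, suppose that along a sequence $d\to\infty$ no kinetic eigenvalue lies within $\varepsilon$ of some $\omega_{jl}>-M+\varepsilon$. One may fix $j,l$, let $\beta$ converge, and enlarge $l_0$ so that $l<l_0$. Note that $j<M/\kappa<K$. Choose a small circle around the limiting $\omega_{jl}$ that avoids the limiting set $\Sigma$.

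Take $\varphi=z^j$, made admissible by the above subtraction, which is $o(1)$ by Lemma 1. The resolvent on $\mathcal X/\mathcal H$ is analytic inside the circle, so Eq. (10) implies $\oint f\,d\omega=0$. However, Eqs. (11) and (13) give $\oint f^{(j)}(0)\,d\omega\to2\pi i\,j!$. This contradiction completes the proof of Theorem 1. ∎

## IV. Linear Response and Hydrodynamics

For a perturbation proportional to $e^{i\mathbf k\cdot\mathbf x}$, the linearized Enskog operator $L_{\mathbf k}$ is defined by

$$
\begin{aligned}
(\phi,L_{\mathbf k}h)={}&(\phi,Lh-i\mathbf k\cdot\mathbf v\,h)\\
&+\Gamma\iint F(\mathbf v)\,g\,\Big\langle\big[(e^{i\sigma\mathbf k\cdot\hat{\boldsymbol\sigma}}-1)h(\mathbf w)+\chi_1F(\mathbf w)(1,h)\big]\,[\phi(\mathbf v')-\phi(\mathbf v)]\Big\rangle_\sigma d\mathbf v\,d\mathbf w .
\end{aligned}
$$

Here $\sigma$ is the scaled diameter. The contact factor $\chi$ of the reference state has been absorbed in the time unit, and $\chi_1(\mathbf k,\hat{\boldsymbol\sigma})$ is the response of $\ln\chi$ to a relative change of density.

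Enskog's midpoint prescription gives $\chi_1=(n\partial_n\ln\chi)e^{i\sigma\mathbf k\cdot\hat{\boldsymbol\sigma}/2}$. More generally, any $\chi_1$ is allowed that is bounded and analytic near $\mathbf k=0$ and independent of $\hat{\boldsymbol\sigma}$ at $\mathbf k=0$. The density enters only through $\sigma$ and $\chi_1$, and neither is assumed small. The Boltzmann case is $\sigma=\chi_1=0$.

The response functions are $\widetilde C(\mathbf k,s)=(a,e^{sL_{\mathbf k}}\Psi)$.

**Theorem 2.** *There are absolute constants $d_0$ and $N$ with the following property. Fix $d\ge d_0$, $0<\alpha<1$, an HCS, and the density, and put $\gamma=\zeta/2+1/6$. On some complex ball $|\mathbf k|<k_0$ there are projections $\Pi_{\mathbf k}$ of rank $d+2$, modes $\Psi(\mathbf k)$, and a matrix $\mathcal K^{hyd}(\mathbf k)$, all analytic, such that for every $h\in\mathcal X$ and $s\ge0$,*

$$
e^{sL_{\mathbf k}}h=\Psi(\mathbf k)\,e^{-s\mathcal K^{hyd}}(a,\Pi_{\mathbf k}h)+O(e^{-\gamma s}\|h\|_{\mathcal X}),\qquad
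\|e^{s\mathcal K^{hyd}}\|=O(e^{(\gamma-1/8)s}).\tag{14}
$$

*The matrix $\widetilde C$ is invertible for all $s\ge0$, Eq. (3) holds, and*

$$
e^{sL_{\mathbf k}}\Psi\,\widetilde C^{-1}(\mathbf k,s)=\Psi(\mathbf k)+O(|\mathbf k|e^{-s/8})\quad\text{in }\mathcal X.\tag{15}
$$

*The radius $k_0$ and the implied constants may depend on the fixed parameters.*

*Proof.* The difference $L_{\mathbf 0}-L=\chi_1(0)\,Q(F,F)\,(1,\cdot)$ has rank one and range along $\Psi_T$. It changes neither the kinetic spectrum nor the eigenvalues $0,\pm\zeta/2$ on $\mathcal H$. Furthermore,

$$
2\beta^2-\beta(1-\beta)=\beta(3\beta-1)\ge\tfrac14 .
$$

Lemma 1 and Theorem 1, with $M=3$ and $\varepsilon=1/40$, therefore place the kinetic spectrum in $\operatorname{Re}\omega<-\zeta/2-1/5$. By the essential growth bound, the spectrum of $e^{L_{\mathbf 0}}$ consists of the $d+2$ hydrodynamic eigenvalues and a part strictly inside the disc of radius $e^{-\gamma}$.

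The perturbation $V_{\mathbf k}=L_{\mathbf k}-L_{\mathbf 0}$ is analytic and obeys $\|V_{\mathbf k}h\|_{\mathcal X}=O(|\mathbf k|)\,\|(1+v)h\|_{\mathcal X}$. By Eq. (9), its Dyson series converges in operator norm for small $\mathbf k$, uniformly for $0\le s\le1$. Thus $e^{L_{\mathbf k}}$ is analytic, and the separation of its spectrum persists.

Let $\Pi_{\mathbf k}$ be the Riesz projection onto the outer part of that spectrum, and define

$$
\Psi(\mathbf k)=\Pi_{\mathbf k}\Psi\,(a,\Pi_{\mathbf k}\Psi)^{-1},\qquad L_{\mathbf k}\Psi(\mathbf k)=-\Psi(\mathbf k)\mathcal K^{hyd}(\mathbf k).
$$

For small $\mathbf k$, the eigenvalues of $\mathcal K^{hyd}$ have real parts at most $\zeta/2+1/48$. This proves Eq. (14).

Both $(1-\Pi_{\mathbf k})\Psi$ and $(1-\Pi_{\mathbf k})L_{\mathbf k}\Psi$ are $O(|\mathbf k|)$. Hence

$$
\widetilde C=e^{-s\mathcal K^{hyd}}(a,\Pi_{\mathbf k}\Psi)+E,\qquad \|E\|+\|\partial_sE\|=O(|\mathbf k|e^{-\gamma s}).
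$$

After $k_0$ is reduced, a Neumann series gives $\|\widetilde C^{-1}\|=O(e^{(\gamma-1/8)s})$ for all $s\ge0$. Equation (3) follows from

$$
\mathcal K-\mathcal K^{hyd}=-(\partial_sE+\mathcal K^{hyd}E)\,\widetilde C^{-1}.
$$

The error in Eq. (15) is $[e^{sL_{\mathbf k}}(1-\Pi_{\mathbf k})\Psi-\Psi(\mathbf k)E]\widetilde C^{-1}$, which has the same bound. ∎

By Cauchy's estimates, every Taylor coefficient of $\mathcal K(\mathbf k,s)$ converges exponentially as $s\to\infty$. Those of first and second order are the Einstein–Helfand expressions of Ref. [1] for this dynamics.

The fluxes and the energy loss grow at most like $v^3$, so they are bounded functionals on $\mathcal X$. Applying them to Eq. (15) gives the convergence of each of the seven coefficients separately. The Green–Kubo forms are the same quantities written as integrals of their time derivatives, and so they converge as well. Finally, analyticity of $\mathcal K^{hyd}$ shows that the linear Burnett series has a positive radius of convergence.

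## V. Navier–Stokes Transport Coefficients

Consider now the Boltzmann gas, with unit mass and number density, so that $T=1/d$. Take $\mathbf k$ along the $x$ axis. The shear viscosity $\eta$ and the heat flux coefficients $\lambda,\mu$ are defined by

$$
P_{xy}=-ik\eta U_y,\qquad q_x=-ik(\lambda\,\delta T+\mu\,\delta n).
$$

**Theorem 3.** *Let $\eta_0=T/2$ and $\lambda_0=1/4$. As $d\to\infty$, uniformly in $\alpha$,*

$$
\frac\eta{\eta_0}\to\frac{8}{(1+\alpha)(3+\alpha)},\qquad
\frac\lambda{\lambda_0}\to\frac{16}{(1+\alpha)(3+5\alpha)},\qquad
\frac{\mu}{T\lambda_0}\to\frac{64(1-\alpha)}{(1+\alpha)(3+5\alpha)(5+3\alpha)}.
$$

*Proof.* Let $\psi$ be an eigenfunction in Eq. (5), with eigenvalue $\omega$. Let $\psi^{(1)}$ be the first order term of the same linear combination of the $\Psi(\mathbf k)$. Then $(L-\omega)\psi^{(1)}=ikv_x\psi$ modulo $\mathcal H$. For an admissible flux $\varphi Y$ it follows that

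$$
(\varphi Y,\psi^{(1)})=-ik\int_0^\infty ds\,e^{-\omega s}(\varphi Y,e^{sL}v_x\psi)=-ik\,(fY,v_x\psi),\tag{16}
$$

where $f$ solves Eq. (6). The middle expression is the Green–Kubo formula [3]. Its integrand is $O(e^{-s/6})$ by Eq. (14).

For the stress, take $Y=v_xv_y/v^2$, $\varphi=e^z$, $\psi=-\partial F/\partial v_y$, and $\omega=\zeta/2$. Integration by parts and Eq. (13) give

$$
\frac\eta T=(f,F)+\frac{2(f'-f,F)}{d+2}=\frac1{\beta(1+\beta)}+o(1).
$$

For the heat flux, take $Y=v_x/v$ and the admissible function $\varphi=\frac12e^{z/2}(e^z-1-2/d)$. Equation (13) gives $f(0)=o(1)$ and $f'(0)=[2(\omega+\kappa+\beta^2)]^{-1}+o(1)$. In addition,

$$
(fY,v_x\Psi_T)=T\,(v[f'+f/2],F)=T[f'(0)+o(1)],\qquad (fY,v_x\Psi_n)=T(vf,F)=o(T).
$$

The choices $\psi=\Psi_T$ and $\psi=\Psi_n-2\Psi_T$ therefore yield

$$
\lambda=\frac1{\beta(5\beta-1)}+o(1),\qquad \frac\mu T-2\lambda=-\frac2{\beta(1+3\beta)}+o(1).
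$$

Substitution of $\beta=(1+\alpha)/2$ completes the proof. ∎

These values coincide with the large $d$ limits of the first Sonine approximations [12]. Those approximations are thus asymptotically exact at every inelasticity.

## VI. Discussion

The two assumptions of the linear response theory of Ref. [1], existence of the long time limits and dominance of hydrodynamics, have been proved for hard sphere kinetic equations in high dimension. No restriction is placed on the inelasticity or the density.

The mechanism is the concentration of the HCS near a single speed. Deviations in speed relax at rate $\kappa$, and angular harmonics at rate $l\beta^2$. The collision partner affects only the three combinations with $j+l<2$, which are precisely the hydrodynamic ones. All other excitations decay at least twice as fast as the temperature mode in this limit.

The scope of the result is limited in three ways. The threshold $d_0$ comes from a compactness argument and has not been estimated. Nothing follows for $d=2,3$, and the Maxwell model [6] shows that low dimensions can behave differently. Velocity correlations beyond the Enskog equation and velocity dependent restitution, both allowed in the formal theory, are not treated.

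## Appendix A: Homogeneous Cooling State

### 1. Collision variables

Write $\hat{\boldsymbol\sigma}=\sqrt Z\,\hat{\mathbf g}+\sqrt{1-Z}\,\mathbf e$, with $\mathbf e$ a uniform unit vector perpendicular to $\mathbf g$. The density of $Z$ is proportional to $(1-Z)^{(d-3)/2}$, so $\Gamma\langle Z\rangle=1/\sqrt2$.

Define $\xi_1,\xi_2$ by $\mathbf v\cdot\mathbf w=vw\xi_1$ and $g\,\mathbf v\cdot\mathbf e=-vw\xi_2$. They are distributed as two coordinates of a uniform unit vector in $\mathbb R^d$. The variables $w$, $Z$, and $(\xi_1,\xi_2)$ are independent, and their laws do not depend on $v$. With

$$
A^2=1-\beta(2-\beta)Z,\qquad B=\beta\sqrt Z,\qquad c=\frac{(1-\beta)\sqrt Z\,\xi_1+\sqrt{1-Z}\,\xi_2}{A},
$$

the collision rule gives

$$
g^2=v^2+w^2-2vw\xi_1,\qquad v'^2=A^2v^2(1-c^2)+(Avc+Bw)^2.\tag{A1}
$$

Here $A^2\ge1-Z$. The variable $c$ is independent of $Z$ and has the law of $\xi_1$.

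### 2. Positive moments and concentration

Let $\delta=v'^2-v^2$. Then $|\delta|\le C(v^2+w^2)(Z+\xi_2^2)$, and

$$
\sqrt2\,\Gamma\langle g\delta\rangle=\langle g\,[-\beta(2-\beta)v^2+\beta^2w^2+2\beta(1-\beta)vw\xi_1]\rangle.\tag{A2}
$$

The last term has a nonpositive average, because $g$ decreases with $\xi_1$. Testing Eq. (4) with $v^2$ gives

$$
\sqrt2\,\zeta=\beta(1-\beta)(\langle g^3\rangle,F)\le\beta(1-\beta)(2m_3+6).\tag{A3}
$$

Next test with $v^{2j}$, $j\ge2$, and expand to second order in $\delta$. Since $\langle g\rangle\ge v$ and $g\le v+w$,

$$
0\le\sqrt2\,\zeta m_{2j}-\beta(2-\beta)m_{2j+1}+m_{2j-1}+m_3m_{2j-2}+\frac{C_j}d\,m_{2j+1}.
$$

Log-convexity of the moments and $m_2=1$ imply $m_3m_p\le m_{p+1}$ for $p\ge2$. Therefore

$$
(\beta^2-C_j/d)\,m_{2j+1}\le4\,m_{2j+1}^{2j/(2j+1)}.\tag{A4}
$$

Each positive moment, and also $\zeta$, is thus bounded for large $d$.

Take a subsequence along which $\beta$, $\zeta$, and the law of $x=v^2$ converge. The limiting law $\varrho$ has mean one. Testing Eq. (4) with smooth functions of $x$, and using Eq. (A2), shows that $\varrho$ is supported on the zeros of

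$$
\zeta x+\int\sqrt{(x+x_1)/2}\;[\beta^2x_1-\beta(2-\beta)x]\,\varrho(dx_1).
$$

This function is positive at $x=0$, and its quotient by $x$ is strictly decreasing. Hence $\varrho$ is a point mass, necessarily at $x=1$. This proves $m_p\to1$ for $p>0$, and Eq. (A3) gives the limit of $\zeta$.

### 3. Negative moments

Put $\Theta(v)=\min(d,v^{-2})$ and $v_\epsilon^2=v^2+\epsilon$, with $\epsilon\ge0$. For $p\ge2$, Eq. (A1) implies

$$
\Big(\frac{v_\epsilon}{v'_\epsilon}\Big)^p-1\le\big\{[A^2(1-c^2)]^{-p/2}-1\big\}-\frac{S}{1+S},\qquad S=\frac{(Avc+Bw)^2}{v_\epsilon^2}.
$$

The term in braces is nonnegative, is independent of $w$, and has mean $O(1/d)$. The event

$$
\tfrac12\le w\le2,\qquad Z\ge1/d,\qquad c\ge0,\qquad \xi_1\le\tfrac12
$$

has probability bounded below. On it, $g\ge1/4$ and $S\ge1/(16\,d\,v_\epsilon^2)$. Consequently there is $c_0>0$ such that

$$
\Gamma\langle g\,[(v_\epsilon/v'_\epsilon)^p-1]\rangle\le C_p(1+v)-c_0\Theta(v_\epsilon).\tag{A5}
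$$

Test Eq. (4) with $v_\epsilon^{-p}$, $\epsilon>0$. The drift contribution is negative, so

$$
\big(v_\epsilon^{-p}[c_0\Theta(v_\epsilon)-C_p(1+v)],F\big)\le0 .
$$

For large $d$, the square bracket exceeds one when $v_\epsilon$ is below a fixed constant. Elsewhere the function being averaged is bounded below. Letting $\epsilon\to0$ bounds $m_{-p}$. Since $p$ is arbitrary, concentration gives $m_{-p}\to1$.

### 4. Existence

The existence theorem of Ref. [7] gives a smooth, isotropic, exponentially decaying profile for every $d\ge2$ and $0<\alpha<1$. It requires the angular kernel, as a function of $t=1-2Z$, to be nondecreasing, convex, and bounded between positive constants.

The hard sphere kernel $(1-t)^{-(d-3)/2}$ is unbounded for $d>3$. Apply the theorem instead to $(1+\epsilon-t)^{-(d-3)/2}$, and rescale the profiles to $m_2=1$.

As $\epsilon\to0$ the law of $Z$ converges. The derivation of Eq. (A4) with $j=2$ therefore bounds $m_5$ and $\zeta$ uniformly in small $\epsilon$. For the higher moments, use $v'\le Av+Bw$ and $\langle A^p+B^p\rangle<1$ for integers $p\ge4$. Testing with $v^p$ and symmetrizing in $v,w$ gives the Povzner-type bound $m_{p+1}\le C_{d,p}(m_p+m_{p-1})$.

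A subsequence thus converges, with all moments, to an isotropic probability measure solving Eq. (4). Its gain term is absolutely continuous, by Eq. (A1). Since $\zeta>0$, the radial form of Eq. (4) shows that the measure has a density away from the origin. An atom at the origin is excluded, because its loss term could not be balanced. This completes the proof of Lemma 1.

## Appendix B: Estimates Uniform in the Dimension

The method is to show that the highest derivative is damped up to lower order terms. This is the idea of the Lasota–Yorke inequality for transfer operators [13].

The symbol $\mathsf R$ denotes any nonnegative random variable, independent of $v$, each of whose moments is bounded for large $d$. Examples are $w^{\pm1}$, $dZ$, $d\xi_i^2$, $dc^2$, the reciprocals of $1-Z$, $1-\xi_i^2$, and $1-c^2$, and their sums and products. Put $\Lambda=1+v+\Theta$.

### 1. A single collision

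Let $J=\partial z'/\partial z$, at fixed collision variables. The following bounds hold:

$$
W(z')\le\mathsf R\,W(z),\qquad |\partial_z^ig|\le\mathsf R\,v\quad(i\ge1),\tag{B1}
$$

$$
|\partial_z^i(J-1)|+|\partial_z^i(\cos\theta-1)|\le\mathsf R\,(1+\Theta)/d\quad(i\ge0),\tag{B2}
$$

$$
v\,\Big|\int_z^{z'}W\Big|\le\mathsf R\,(1+v+\sqrt\Theta)\,W(z)/d.\tag{B3}
$$

The first bound follows from Eq. (A1). For the second, put $\varkappa=v/(v-w\xi_1-\mathrm iw\sqrt{1-\xi_1^2})$. Then $2\partial_z\ln g=\operatorname{Re}\varkappa$, $2\partial_z\varkappa=\varkappa(1-\varkappa)$, and $|\varkappa|=v/g\le\mathsf R$. Every derivative of $g$ therefore contains a factor $g|\varkappa|=v$.

For Eq. (B2), put $y=Bw/(Av)\le\mathsf R/(v\sqrt d)$, so that $\partial_z=-\frac12y\partial_y$. The collision rule gives

$$
J=\frac{1+yc}{1+2yc+y^2},\qquad
\cos\theta=\frac{(1-\beta Z)/A+y\,(\sqrt Z\xi_1+\sqrt{1-Z}\,\xi_2)}{\sqrt{1+2yc+y^2}} .
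$$

Since $1+2yc+y^2\ge(1-|c|)(1+y^2)$, both functions and all their $z$ derivatives are bounded by $\mathsf R$. At $y=0$ they differ from one by at most $\mathsf R/d$, and their slopes are at most $\mathsf R/\sqrt d$. Taylor's formula on $y\le1$ then bounds the left side of Eq. (B2) by $\mathsf R\min(1,\,1/d+y^2)$, as required. The formula for $J$ also gives

$$
|J|\le Av/v'\le(1-c^2)^{-1/2}.\tag{B4}
$$

Finally, $v'\ge v/\mathsf R$ implies both $|z'-z|\le\mathsf R|\delta|/v^2$ and $|z'-z|\le\mathsf R\sqrt Z\,g/v$. These two bounds and the convexity of $W$ give Eq. (B3).

As $d\to\infty$, $(dZ/2,\sqrt d\,\xi_2,w)$ converges in law to $(\tau,G,1)$. Here $\tau$ is exponential with mean one and $G$ is an independent standard Gaussian. The above formulas give the joint limits

$$
\begin{gathered}
g/\sqrt2\to\bar g,\qquad \partial_zg/\sqrt2\to\bar g',\qquad
\tfrac d2(1-\cos\theta)\to\tfrac12\beta^2\tau(1+e^{-z}),\\
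\tfrac d2(z'-z)\to\Delta=\tau[\beta^2e^{-z}-\beta(2-\beta)]+\beta\sqrt{2\tau}\,e^{-z/2}G,\qquad
\tfrac d2(J-1)\to\partial_z\Delta .
\end{gathered}\tag{B5}
$$

Fix $v_1>0$, and divide $g$ and $\partial_zg$ by $1+v$. The convergence is then uniform for $1/v\in[0,1/v_1]$, and all these quantities are bounded by $\mathsf R$. Their averages therefore converge uniformly as well. Taylor expansion, with $P_l'(1)=l(l+d-2)/(d-1)$, proves Lemma 2(c).

### 2. Choice of the weight

Define

$$
\mathcal A_r=\zeta W'+\Gamma\langle g\,[|J|^rW(z')-W(z)]\rangle+r\,\Gamma\Big\langle|\partial_zg|\,\Big|\int_z^{z'}W\Big|\Big\rangle .
$$

It will be shown that $K$, $I$, $N$, and positive constants $c_1,C_1$ can be chosen so that, for large $d$,

$$
\mathcal A_K\le-(M+c_1\Lambda)W,\qquad
\mathcal A_r\le-(M+c_1\Lambda-C_1\mathbf 1_I)W\quad(0\le r<K).\tag{B6}
$$

For $v\ge v_1$, Eq. (B5) gives

$$
\mathcal A_r/W=N\tanh(Nz)\,b(z)+r\,H(z)+o(1)(1+v),\qquad H=-\beta^2\bar g e^{-z}+\bar g'\langle|\Delta|\rangle .
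$$

At $z=0$, $\bar g'=1/4$, and the Cauchy–Schwarz inequality gives

$$
\langle|\Delta|\rangle\le\beta\sqrt{4(1-\beta)^2+2}\le2\sqrt3\,\beta^2 ,
$$

where $\beta\ge1/2$ was used. Hence $H(0)\le-(1-\sqrt3/2)\beta^2<-1/30$.

Choose $K\ge30(M+2)$. Then choose $I=[-z_0,z_0]$ so that $KH\le-M-1$ on $I$ for all $\beta$. Everywhere, $H\le C\bar g$ and $\tanh(Nz)\,b\le0$. Outside $I$, Eq. (8) bounds $|b|/\bar g$ from below. A large $N$ therefore makes the limiting expression at most $-(M+1)(1+v)$ outside $I$, for all $r\le K$.

It remains to treat small speeds. For $v\le1$, apply Eqs. (B4) and (A5), with $p=2N+r$, to the part $v^{-2N}$ of $W$. The part $v^{2N}$ contributes at most $C$, and Eq. (B3) controls the last term of $\mathcal A_r$. Thus

$$
\mathcal A_r\le(C+C\sqrt\Theta-c_0\Theta/2)\,W .
$$

Choosing $v_1$ small, and then $d$ large, completes the proof of Eq. (B6).

### 3. The collision partner

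Laplace's representation is $P_l(\cos\theta)=\langle(\cos\theta+\mathrm it\sin\theta)^l\rangle_t$, where $t$ is a coordinate of a uniform unit vector in $\mathbb R^{d-1}$. It implies

$$
|P_l(\cos\theta)|\le\big\langle[1-(1-t^2)\sin^2\theta]^{l/2}\big\rangle_t .\tag{B7}
$$

The right side decreases with $l$. In particular, $|P_l(\xi)|\le\xi^2+1/(d-1)$ for $l\ge2$.

In this subsection take $\hat{\boldsymbol\sigma}$ uniform. Then $\xi=\hat{\mathbf v}\cdot\hat{\boldsymbol\sigma}$ and $\xi_*=\hat{\mathbf w}\cdot\hat{\boldsymbol\sigma}$ are independent, each with density $p(\xi)\propto(1-\xi^2)^{(d-3)/2}$. Averaging the part of $\mathbf w$ perpendicular to $\hat{\boldsymbol\sigma}$, with the Gegenbauer product formula, gives

$$
\begin{gathered}
\mathcal P_lf=\frac{\Gamma}{\langle|\xi|\rangle}\,\langle|v\xi-w\xi_*|\,P_l(\xi)\,D_l\rangle,\qquad
D_l=P_l(w'_\sigma/w')f(\ln w'^2)-P_l(\xi_*)f(\ln w^2),\\
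w'_\sigma=(1-\beta)w\xi_*+\beta v\xi,\qquad w'^2=w^2(1-\xi_*^2)+w_\sigma'^2 .
\end{gathered}
$$

The prefactor is $O(d^{3/2})$. Both $|v\xi-w\xi_*|$ and $|w'_\sigma|$ are at most $\mathsf R(1+v)/\sqrt d$. With $U=1+v^2/d$, one also has $1/\mathsf R\le w'\le\mathsf R\sqrt U$. The mean value theorem for $l=0$, and Eq. (B7) for $l\ge2$, now give

$$
|D_l|\le\mathsf R\times
\begin{cases}
d^{-1}(1+v)^2U^{N-1}\|f\|_1,&l=0,\\
d^{-1/2}(1+v)\,U^{N-1/2}\|f\|_0,&l=1,\\
d^{-1}(1+v)^2U^{N-1}\|f\|_0,&l\ge2 .
\end{cases}
$$

Including the factor $P_l(\xi)$ and using $N\ge2$,

$$
\frac{|\mathcal P_lf|}{(1+v)W}\le
\begin{cases}
C\,[(1+v)^{-2}+d^{-1}]\,\|f\|_1,&l=0,1,\\
C\,d^{-1}\|f\|_0,&l\ge2,
\end{cases}\tag{B8}
$$

with $C$ independent of $l$.

For bounded $v$, both $w$ and $w'$ tend to one in probability. In the bounds on $D_0$ and $D_1$, the norms of $f$ may then be replaced by $|f'(0)|$ and $|f(0)|$, respectively. The resulting error in $\mathcal P_lf$ is $o(1)\|f\|_2$. Equation (7) thus makes $\mathcal P_lf$ small for bounded $v$, and Eq. (B8) covers large $v$. This proves Lemma 2(d).

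To differentiate $\mathcal P_lf$, use $v\xi$ as integration variable. Each $\partial_z$ then acts only on $p(\xi)P_l(\xi)$, as the operator $-\frac12(1+\xi\partial_\xi)$. For $l<l_0$ this preserves the preceding bounds up to a factor $\mathsf R$, so

$$
|\partial_z^r\mathcal P_lf|\le C(1+v)W\|f\|_1\qquad(r\le K).\tag{B9}
$$

Estimating the two terms of $D_l$ separately gives the cruder bound

$$
|\partial_z^r\mathcal P_lf|\le Cd\,(1+v)U^N\|f\|_0\le C(1+v)\,(d+W/d)\,\|f\|_0 .\tag{B10}
$$

For $r=0$ this holds for every $l$, and also with absolute values taken inside the collision integrals.

### 4. Comparison principle

Let $\nu=\Gamma\langle g\rangle\ge\Gamma\max(v,m_1)$ be the collision frequency. For a bounded function $V\ge0$, put $\mathcal D=-M+V+\nu-\zeta\partial_z$. Suppose $\operatorname{Re}\omega\ge-M$, $f\in\mathcal C_0$, and, for a constant $e_0\ge0$,

$$
|(\omega+V+\nu-\zeta\partial_z)f|\le\|f\|_0\,(\mathcal DW-c_1\Lambda W)+e_0\Lambda W .\tag{B11}
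$$

Then $\|f\|_0\le e_0/c_1$.

Indeed, suppose the opposite. Since $\mathcal DW\le C_d\Lambda W$, the right side of Eq. (B11) is then at most $(\|f\|_0-\epsilon)\mathcal DW$ for some $\epsilon>0$. Integrate the first order equation from $z$ to $+\infty$. The boundary term vanishes because $\nu\ge\Gamma e^{z/2}$. The integration kernel is dominated by the positive kernel of $\mathcal D^{-1}$. Hence $|f|\le(\|f\|_0-\epsilon)W$, which is impossible.

### 5. Completion of Lemma 2

For part (a), let $P_*$ be the right side of Eq. (B7) at $l=l_0$. By Eq. (B5), $\Gamma\langle g(1-P_*)W(z')\rangle/W\to l_0q$ on $I$. Choose $l_0$ so that $l_0q>C_1+1$ there. Equations (B6) and (B8) then give Eq. (B11), with $V=0$ and $e_0=\|\varphi\|_0+C\|f\|_0/d$. This proves (a).

For part (b), differentiate Eq. (6) $K$ times. Leibniz's rule gives

$$
\begin{aligned}
\partial_z^K\mathcal T_lf={}&\Gamma\langle g\,[P_l(\cos\theta)J^Kf^{(K)}(z')-f^{(K)}(z)]\rangle\\
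&+K\Gamma\langle\partial_zg\,[f^{(K-1)}(z')-f^{(K-1)}(z)]\rangle+\mathcal R .
\end{aligned}
$$

The remainder $\mathcal R$ contains two kinds of terms. The first kind has $\partial_z^ig\,[f^{(K-i)}(z')-f^{(K-i)}(z)]$ with $i\ge2$, and is bounded with Eqs. (B1) and (B3). The second has a derivative of $f$ of order below $K$, multiplied by at least one of $J-1$, $P_l(\cos\theta)-1$, or their derivatives. It is bounded with Eqs. (B1) and (B2). Together with Eq. (B9), this yields

$$
|\mathcal R|+|\partial_z^K\mathcal P_lf|\le C\Lambda W\|f\|_{K-1}.
$$

By the bound on $\mathcal A_K$, the function $f^{(K)}$ therefore satisfies Eq. (B11) with $V=0$. Consequently

$$
\|f^{(K)}\|_0\le C(\|f\|_{K-1}+\|\varphi\|_K).
$$

Since $|W'|\le NW$, the interpolation inequality $\|f\|_{K-1}\le\epsilon\|f\|_K+C_\epsilon\|f\|_0$ holds. Thus $\|f\|_K\le C(\|f\|_0+\|\varphi\|_K)$.

Finally, add $C_1\mathbf 1_If$ to both sides of Eq. (6). The bound on $\mathcal A_0$ gives Eq. (B11) for $f$, with $V=C_1\mathbf 1_I$ and

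$$
e_0=\|\varphi\|_0+C_1\sup_I|f|+\|\mathcal P_lf/(1+v)\|_0 .
$$

This proves (b).

## Appendix C: Generator of the Dynamics

Here $d$ is large and fixed. The splitting into a damped part and a compact part is standard in kinetic theory [8,9]. The semigroup perturbation theorems used are in Ref. [14].

### 1. Semigroup

Write $L=L^{tr}+G$, where $L^{tr}h=-\frac\zeta2\nabla\cdot(\mathbf vh)-\nu h$ and $G$ collects the three integral terms. Put $W_1=(\nu-M)W-\zeta W'$, which is comparable to $(1+v)W$. Integration along characteristics gives

$$
\int_0^\infty ds\,e^{Ms}\,(W_1,|e^{sL^{tr}}h|)\le\|h\|_{\mathcal X}.\tag{C1}
$$

By Eqs. (B6) and (B10), there are a compact interval $I_d$ of values of $z$ and a number $\vartheta<1$ such that

$$
\|G(1-\mathbf 1_{I_d})h\|_{\mathcal X}\le\vartheta\,(W_1,|h|).
$$

The Dyson series for $L^{tr}+G(1-\mathbf 1_{I_d})$ therefore converges geometrically, as in the Miyadera–Voigt theorem. Its semigroup is $O(e^{-Ms})$ and satisfies Eq. (C1) up to a constant.

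The remaining operator $G\mathbf 1_{I_d}$ is compact. To see this, approximate $F$ in $L^1((1+v)W)$ by continuous isotropic functions with compact support away from zero. This approximates the operator in norm.

For such an $F$, each of the three kernels is a density in the outgoing velocity, continuous in $\mathbf v$ almost everywhere. For the tagged particle, the density is a constant times $|\mathbf v-\mathbf v'|^{2-d}$ times a one-dimensional marginal of $F$. For the partner gain, it follows from the affine map $\mathbf w\mapsto\mathbf w'$, whose determinant is $1-\beta>0$. For the partner loss, it is $\Gamma gF$. The weighted masses are also continuous in $\mathbf v$. By Scheffé's lemma, the kernels are continuous maps from a compact annulus into $\mathcal X$, which gives compactness.

A compact perturbation of a generator preserves the essential growth bound, and a bounded one preserves Eq. (9). This proves the first part of Lemma 3.

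Functions $h\in D(L)$ have both $(1+v)h$ and $\nabla\cdot(\mathbf vh)$ in $\mathcal X$. Solutions of Eq. (6) have $|f'|=O((1+v)W)$. Integration by parts with a cutoff in $z$ then gives Eq. (10).

### 2. Solvability at large real $\omega$

Put $R_\omega=(\omega+\nu-\zeta\partial_z)^{-1}$ and $G_l=\mathcal T_l+\nu+\mathcal P_l$. Equation (6) is equivalent to

$$
f=R_\omega\varphi+R_\omega G_lf .
$$

By Eq. (B6), there is $\vartheta<1$ such that, for large $\omega$ and all $r\le K$,

$$
\Gamma\langle g|J|^rW(z')\rangle+C(1+v)(d+W/d)\le\vartheta\,(\omega+\nu-\zeta\partial_z)W ,
$$

where $C$ is the constant in Eq. (B10). The terms generated by differentiating $\nu$, $g$, $J$, or $P_l$ are bounded by $C_d(1+v)W$ times a norm of lower order. Hence

$$
\|\partial_z^rR_\omega G_lf\|_0\le\vartheta\|f^{(r)}\|_0+C_d\|f\|_{r-1},
$$

with the last term absent for $r=0$.

This triangular bound shows that $R_\omega G_l$ has spectral radius at most $\vartheta$ on $\mathcal C_K$ for $l<l_0$, and on $\mathcal C_0$ for every $l$. The Neumann series gives the unique solution, which completes the proof of Lemma 3.
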